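\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tG}{\widetilde G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\obs}{\mathrm{Obs}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\disk}{\mathrm{Disk}^{\mathrm{col}}_n}
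\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Kill}{L_{\mathrm{Kill}}}
\newcommand{\Cbar}{\overline C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\title{Stress Tensors and Oriented Topological Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott and Safronov obtain an oriented topological field theory from a twisted supersymmetric factorization algebra on $\RR^n$ under three hypotheses: an abelian section for the supercharge, invariance under rescaling, and a homotopy trivialization of rotations. We show that the first always holds and that the second is unnecessary for local operators. We replace the third by the strictly weaker condition that the twisted theory has a stress tensor, exact or not. This condition is equivalent to a trivialization of rotations to order $\lfloor n/2\rfloor$, and it extends the theory to every oriented $n$-manifold. Supersymmetric examples show that it cannot be omitted, and that it does not force the observables to form an algebra over the framed little disks operad.
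\end{abstract}

\section{Introduction}

Witten \cite{Witten} introduced topological twisting in order to pass from a supersymmetric field theory on flat space to invariants of oriented manifolds. The construction has two inputs. The first is a square-zero supercharge $Q$ for which all translations are $Q$-exact. The second is a twisting homomorphism, which corrects the action of rotations by an R-symmetry so that it fixes $Q$.

Elliott and Safronov \cite{ES} made this precise for the factorization algebras of Costello and Gwilliam \cite{CG}. They prove that the twisted observables $\obs^Q$ form an $\EE_n$-algebra if $Q$ has an abelian section and if inclusions of concentric balls induce quasi-isomorphisms. To reach oriented manifolds they also assume that the twisted rotations act in the de Rham sense, i.e.\ that they have anticommuting equivariant nullhomotopies. The observables are then a framed $\EE_n$-algebra. They find such nullhomotopies inside several superconformal algebras, but this method fails for supercharges of Donaldson--Witten type \cite[Section 4.4]{ES}.

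In this paper we determine what becomes of each hypothesis. In outline, the results are as follows.
\begin{itemize}
\item Abelian sections always exist, and the local operators of every topological twist form an $\EE_n$-algebra.
\item If the twisted theory has a stress tensor, then rotations are automatically $Q$-exact, with enough higher homotopies to define the theory on every oriented $n$-manifold. The stress tensor need not be $Q$-exact.
\item A twisting homomorphism alone does not give an oriented theory. A twisting homomorphism together with a stress tensor need not give a framed $\EE_n$-algebra.
\end{itemize}

\subsection{Local operators of a twist}

Let $\mathfrak A$ be a supersymmetry algebra with odd part $\Sigma$, translations $V=\CC^n$ and R-symmetry group $G_R$. An \emph{abelian section} for a square-zero $Q\in\Sigma$ is a subspace $\mathfrak a\subset\Sigma$ with $[\mathfrak a,\mathfrak a]=0$ which $[Q,-]$ maps isomorphically onto $[Q,\Sigma]$. Such sections are constructed case by case in \cite[Proposition 3.14]{ES}, and the general question is raised in \cite[Remark 3.15]{ES}. Write $B_r$ for the open ball of radius $r$ about the origin.

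\begin{theorem}[See Theorem \ref{abelian_thm} and Corollary \ref{En_cor}]
Every square-zero supercharge, in every dimension, has an abelian section. If $\obs$ is an $\mathfrak A$-supersymmetric prefactorization algebra on $\RR^n$ and $Q$ is topological, then the complex of local operators
\[\obs^Q_{\loc}=\holim_{r\to0}\obs^Q(B_r)\]
is an $\EE_n$-algebra. It is the $\EE_n$-algebra of \cite{ES} whenever the maps $\obs^Q(B_r)\to\obs^Q(B_R)$ are quasi-isomorphisms.
\end{theorem}

\subsection{Rotations and the stress tensor}

Now suppose that $Q$ is compatible with a twisting homomorphism $\phi\colon\Spin(n)\to G_R$, and let $\mu(X)$ be the derivation of $\obs^Q$ given by a twisted rotation $X\in\mathfrak{so}(n)$. A \emph{potential of order $k$} is an equivariant polynomial $\theta(X)$, valued in derivations, such that
\[\mu(X)+\dd_Q\theta(X)+\tfrac12[\theta(X),\theta(X)]=O(X^{k+1}).\]
A de Rham action of the Euclidean group gives a linear potential of infinite order.

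Following \cite[Section 3.5]{ES}, we model a \emph{stress tensor} by an action of the dg Lie algebra of vector fields and variations of the metric. We ask for less than is asked there: only polynomial sections have to act, and the action may be an $L_\infty$ action which is not inner. The precise definitions are \ref{potential_def} and \ref{stress_def}. Our main result is the following.

\begin{theorem}[See Theorem \ref{stress_thm} and Corollary \ref{oriented_cor}] \label{intro_main}
Let $\obs$ be an $\mathfrak A$-supersymmetric prefactorization algebra on $\RR^n$, $n\ge2$, and let $Q$ be a topological supercharge compatible with a twisting homomorphism from $\Spin(n)$. The following are equivalent.
\begin{enumerate}
\item The twisted theory $\obs^Q$ has a stress tensor.
\item The twisted rotations have a potential of order $\lfloor n/2\rfloor$.
\end{enumerate}
In this case the $\EE_n$-algebra $\obs^Q_{\loc}$ extends to every oriented $n$-manifold.
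\end{theorem}

The mechanism is visible at first order. A rotation is a derivative of a quadratic vector field, so it is a commutator with a translation, and translations are $Q$-exact. The error in this argument is a component of the stress tensor, which can be treated in the same way using the remaining directions. We show that this process yields exactly as many homotopies as the curvature of an $n$-manifold can detect.

The de Rham hypothesis of \cite[Corollary 2.39, Theorem 3.20]{ES} implies both conditions. We also recover their framed $\EE_n$-structure, without the rescaling hypothesis, from any potential of infinite order (Theorem \ref{extension_thm}). One would most like to obtain a framed $\EE_n$-algebra from the twisting homomorphism alone, or at least from a stress tensor. Both statements are false.

\begin{theorem}[See Theorems \ref{sphere_thm} and \ref{notframed_thm}]
There are supersymmetric factorization algebras with a topological supercharge and a compatible twisting homomorphism, satisfying the rescaling hypothesis, of each of the following kinds.
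\begin{enumerate}
\item For 2d $\mathcal N=(2,2)$ supersymmetry, and for the Donaldson--Witten twist of 4d $\mathcal N=2$ supersymmetry: the $\EE_n$-algebra $\obs^Q_{\loc}$ does not extend to the sphere $S^n$.
\item For 2d $\mathcal N=(2,2)$ supersymmetry: $\obs^Q$ has a stress tensor, but $\obs^Q_{\loc}$ does not underlie any framed $\EE_2$-algebra.
\end{enumerate}
\end{theorem}

Let us compare with work subsequent to \cite{ES}. Elliott and Gwilliam \cite{EG} treat topological AKSZ theories, where a de Rham action of rotations is present classically, and locate the obstruction to quantizing it; see also \cite{EGW} for Kapustin--Witten theories. We start with no nullhomotopy of rotations at all. Calaque and Carmona \cite{CC} extend the operadic comparison of \cite{ES} to disks whose radii are bounded below, still assuming local constancy. The operations on the cohomology of local operators are studied through Witten's descent in \cite{BBBDN}.

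Khoroshkin and Willwacher \cite{KW} show that the real homotopy type of the $\SO(n)$-action on $\EE_n$ involves only the Euler class for even $n$, and only the Pontryagin class of degree $2n-2$ for odd $n$. We do not use their theorem. It indicates that the bare existence of an extension to $n$-manifolds is an issue only for even $n$, so in odd dimensions the substance of Theorem \ref{intro_main} is the trivialization of the given rotation action. Our Lemma \ref{acyclic_lemma} is a form of the algebraic Poincar\'e lemma of local BRST cohomology \cite{BDK,BBH}, and plays a role like that of the connectivity of Haefliger's classifying space \cite{Haefliger}.

\subsection{Structure of the paper}

Section \ref{operad_section} contains the homotopical constructions: the $\EE_n$-algebra of local operators, and its extension to manifolds by means of a potential. Section \ref{susy_section} is algebraic. There we construct abelian sections and prove that stress tensors and potentials can be obtained from one another. The counterexamples are in Section \ref{example_section}.

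\section{Local Operators and $\EE_n$-Algebras} \label{operad_section}

\subsection{Conventions}

We work over $\CC$ in Euclidean signature, with the definitions of \cite{ES}. Prefactorization algebras take values in differentiable cochain complexes. As in \cite[Section 2.3]{ES}, we assume that forms with values in these complexes can be integrated over simplices, compatibly with smooth multilinear maps. This holds for complexes of convenient vector spaces. A $\ZZ/2$-graded complex is regarded as a module over $\CC[u^{\pm1}]$ with $|u|=2$. We write $\cC$ for the $\infty$-category of complexes, or of such modules. None of our positive results uses a descent axiom.

Let $G$ be a compact connected Lie group with a homomorphism to $\SO(n)$. Put $\tG=G\ltimes\RR^n$, with complexified Lie algebra $\tg=\g\ltimes V$. In this section $\obs$ is a de Rham translation-invariant prefactorization algebra with a $G$-structure \cite[Definition 2.35]{ES}, and $\dd_Q$ is its differential. Thus $\tG$ acts smoothly, and we have a $\tG$-equivariant infinitesimal action $\mu\colon\tg\to\Der^0(\obs)$ and a $\tG$-equivariant map $\eta\colon V\to\Der^{-1}(\obs)$ with
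\[\dd_Q\eta(v)=\mu(v),\qquad[\eta(v),\eta(w)]=0,\qquad[\eta(v),\mu(w)]=0\qquad(v,w\in V).\]
Let $y=(y_1,\dots,y_k)$ be a smooth family of translations placing $U_1,\dots,U_k$ disjointly in $U$. The corresponding family of products $m_y$ satisfies
\begin{equation}\label{smooth_eq}
\dd\circ m_y=m_y\circ\Big(\dd+\sum_i\mu(\dd y_i)_i\Big),\qquad F\circ m_y=m_y\circ\sum_i(\Ad_{-y_i}F)_i.
\end{equation}
Here $\dd$ is the de Rham differential of the parameter space, $F$ is any derivation, and the subscript $i$ indicates the input on which an operator acts.

\begin{definition}
A derivation is \emph{polynomial} if it lies in a finite-dimensional $\tG$-stable subspace of $\Der(\obs)$ on which $\tG$ acts smoothly with derivative $\ad\mu$. We write $D$ for the dg Lie algebra of polynomial derivations.
\end{definition}

The images of $\mu$ and $\eta$ lie in $D$.

\subsection{Local Operators}

Let $\disk$ be the operad of \cite[Section 2.3]{ES}. Its colours are radii, and $\disk(r_1,\dots,r_k|R)$ is the space of centres $(y_1,\dots,y_k)$ of disjoint closed balls of radii $r_i$ in $\overline B_R$. Rescaling defines a map $q\colon\disk\to\EE_n$. By \cite[Theorem 2.23]{ES}, the complexes $\obs(B_r)$ form a $\disk$-algebra, whose operations are obtained by integrating the forms
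\begin{equation}\label{descent_eq}
m_y\big(e^{\eta(\dd y_1)}o_1,\dots,e^{\eta(\dd y_k)}o_k\big)
\end{equation}
over chains. By \cite[Theorem 2.29]{ES}, the functor $q^*$ identifies $\EE_n$-algebras with those $\disk$-algebras $A$ for which all the maps $A(r)\to A(R)$ are equivalences. The next statement applies to all $\disk$-algebras.

\begin{prop}\label{local_prop}
There is an $\mathrm O(n)$-equivariant functor $A\mapsto A_{\loc}$ from $\disk$-algebras in $\cC$ to $\EE_n$-algebras in $\cC$, with underlying object $\lim_{r\to0}A(r)$, such that $(q^*A')_{\loc}\simeq A'$ for every $\EE_n$-algebra $A'$.
\end{prop}

\begin{proof}
Let $\Env$ denote the symmetric monoidal envelope. Pro-objects in a symmetric monoidal $\infty$-category carry the levelwise tensor product \cite[Section 4.8.1]{HA}. The colours $r$ with their concentric inclusions define an object $P$ of $\Pro(\Env(\disk))$, whose endomorphism operad has spaces
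\[\mathrm{End}(P)(k)=\lim_{R\to0}\ \colim_{r_1,\dots,r_k\to0}\disk(r_1,\dots,r_k|R).\]
The map $q$ inverts concentric inclusions, so $q(P)$ is the constant pro-object on the colour of $\EE_n$. We get a map of operads $\mathrm{End}(P)\to\EE_n$. For fixed $R$ the colimit above is an exhaustion of $\Conf_k(B_R)$, and it maps by an equivalence to $\EE_n(k)\simeq\Conf_k(B_1)$. Hence $\mathrm{End}(P)\simeq\EE_n$, and $P$ is an $\EE_n$-algebra.

A $\disk$-algebra $A$ is a symmetric monoidal functor $\Env(\disk)\to\cC$, so it sends $P$ to an $\EE_n$-algebra in $\Pro(\cC)$. The functor $\lim\colon\Pro(\cC)\to\cC$ is lax symmetric monoidal, being right adjoint to the inclusion of $\cC$. Set $A_{\loc}=\lim A(P)$. If $A=q^*A'$, this is $A'$ by construction. We used only $q$ and the concentric inclusions, and both are $\mathrm O(n)$-equivariant.
\end{proof}

We write $\obs_{\loc}$ for the $\EE_n$-algebra obtained from $\{\obs(B_r)\}$.

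\subsection{Potentials for Rotations}

A rank $n$ vector bundle over a space $B$ determines an $\infty$-operad $\EE_B$, which is the colimit over $B$ of the little disks operads of the fibres (\cite[Section 5.4.2]{HA}, \cite[Proposition 2.2]{HKK}). An $\EE_B$-algebra is therefore a family, parametrized by $B$, of algebras over these operads. We say that an $\EE_n$-algebra $A$ \emph{extends to $B$} if there is an $\EE_B$-algebra whose fibres are equivalent to $A$.

For $B=B\SO(n)$, this means that $A$ underlies a framed $\EE_n$-algebra. For a manifold $M$ with its tangent bundle, an $\EE_M$-algebra is the same as a locally constant prefactorization algebra on the disks of $M$ \cite[Theorem 5.4.5.9]{HA}. This is the input needed for factorization homology over $M$.

\begin{definition}\label{potential_def}
Let $1\le k\le\infty$. A \emph{potential of order $k$} is a sequence of $G$-equivariant maps $\theta_j\colon\Sym^j\g\to D^{1-2j}$, $1\le j\le k$, such that $\theta(X)=\sum_j\theta_j(X^j)$ satisfies
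\begin{equation}\label{potential_eq}
\mu(X)+\dd_Q\theta(X)+\tfrac12[\theta(X),\theta(X)]=0
\end{equation}
modulo terms of degree greater than $k$ in $X\in\g$.
\end{definition}

\begin{example}\label{dR_example}
A $G_{\mathrm{dR}}$-structure \cite[Definition 2.36]{ES} extends $\eta$ to an equivariant map on $\tg$ with abelian image and $\dd_Q\eta=\mu$. Then $\theta(X)=-\eta(X)$ is a potential of infinite order.
\end{example}

\begin{theorem}\label{extension_thm}
Suppose $\obs$ has a potential of order $k$. Then $G$ acts trivially on the cohomology of $\obs(B_r)$, and $\obs_{\loc}$ extends to every manifold $B$ of dimension at most $2k+1$ equipped with a principal $G$-bundle. If $k=\infty$, it extends to $BG$. For $G=\Spin(n)$, these extension statements also hold with $\SO(n)$ in place of $G$.
\end{theorem}

\begin{proof}
Define $\lambda\colon\tg\to D^{-1}$ to be $-\theta_1$ on $\g$ and $\eta$ on $V$, so that $\dd_Q\lambda=\mu$. For real $X\in\g$, the operator $\int_0^1\exp(tX)\circ\lambda(X)\,\dd t$ is a homotopy between the identity and the action of $\exp(X)$ on $\obs(B_r)$. This proves the first claim.

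\emph{A flat superconnection.} Let $P\to B$ be the bundle, and choose a connection $\omega$ with curvature $F_\omega$. Equivariance and the Bianchi identity give $\dd\theta(F_\omega)+[\mu(\omega),\theta(F_\omega)]=0$. Polynomials of degree greater than $k$ in $F_\omega$ vanish, since they are horizontal forms of degree greater than $\dim B$. So \eqref{potential_eq} shows that $\mu(\omega)+\theta(F_\omega)$ is a Maurer--Cartan element of $\Omega^\bullet(P)\otimes D$. Its gauge transform by the translation $x\in\RR^n$ is a Maurer--Cartan element
\[\Xi_x=\Ad_{-x}\big(\mu(\omega)+\theta(F_\omega)\big)+\mu(\dd x)\in\Omega^\bullet(P\times\RR^n)\otimes D.\]
It is invariant for the diagonal action of $G$, and its contraction with $X\in\g$ is $\mu(X)$. Hence $\cD=\dd_Q+\dd+\Xi$ is a differential on $G$-basic forms on $P\times\RR^n$ with values in $\obs(B_r)$.

\emph{The operations.} We use smooth simplices, defined on the whole affine space $\Delta^p\cong\RR^p$. For $\sigma\colon\Delta^p\to B$, let $\cA_\sigma(r)$ be the complex of $G$-basic forms on $\sigma^*P\times\RR^n$ with values in $\obs(B_r)$, with differential $\cD$. Let $\cO_\sigma$ be the simplicial operad whose $\ell$-simplices are the smooth $G$-equivariant maps
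\[y\colon\Delta^\ell\times\sigma^*P\to\disk(r_1,\dots,r_m|R).\]
Given such a $y$ and $a_i\in\cA_\sigma(r_i)$, consider the basic form
\[m_y\big(a_1(x+y_1),\dots,a_m(x+y_m)\big)\]
on $\Delta^\ell\times\sigma^*P\times\RR^n$, where $a_i(x+y_i)$ denotes a pullback of forms. We have $\Xi_{x+y_i}=\Ad_{-y_i}\Xi_x+\mu(\dd y_i)$, so by \eqref{smooth_eq} this expression is a chain map in the $a_i$. It respects composition, because composition in $\disk$ adds centres. Integrating over the standard $\ell$-simplex, and using the theorems of Stokes and Fubini, we make $\cA_\sigma$ an algebra over the chains of $\cO_\sigma$. As in \cite[Remark 2.25]{ES}, this gives an $\cO_\sigma$-algebra in $\cC$. The pair $(\cO_\sigma,\cA_\sigma)$ is a strict contravariant functor of $\sigma$.

\emph{Local constancy in $\sigma$.} We claim that evaluation at any point is a quasi-isomorphism $\cA_\sigma(r)\to\obs(B_r)$. Trivialize $\sigma^*P$, so that $\cA_\sigma(r)$ consists of forms on $\RR^{p+n}$. The element $\Xi$ has no $0$-form part, and its $1$-form part is $\mu(\omega')$ for a $\tg$-valued form $\omega'$. Conjugation by the unipotent operator $e^{\lambda(\omega')}$ commutes with evaluation and changes $\cD$ into $\dd_Q+\dd+\Xi'$, where $\Xi'$ has form degree at least $2$.

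Let $h$ be the radial homotopy centred at the chosen point. On the kernel of evaluation,
\[[\dd_Q+\dd+\Xi',h]=1+[\Xi',h].\]
The last term raises form degree, so the right side is invertible. Thus the kernel is acyclic. Evaluation is surjective, so the claim follows.

\emph{The extension.} Every map of simplices now induces an equivalence of the pairs $(\cO_\sigma,\cA_\sigma)$. The category of simplices has the homotopy type of $B$, and $\sigma\mapsto\cO_\sigma$ is the family of operads associated to $P$ and the $G$-action on $\disk$. Applying the equivariant functor of Proposition \ref{local_prop} to the family $\cA_\sigma$, we obtain an $\EE_B$-algebra.

If $\sigma$ is a vertex, then $\cA_\sigma(r)=\Omega^\bullet(\RR^n,\obs(B_r))$ with differential $\dd_Q+\dd+\mu(\dd x)$. The map $o\mapsto e^{\eta(\dd x)}o$ is a chain map which splits evaluation, so it is a quasi-isomorphism. It intertwines \eqref{descent_eq} with our operations, because $e^{\eta(\dd x)}e^{\eta(\dd y_i)}=e^{\eta(\dd(x+y_i))}$. So the fibres of the $\EE_B$-algebra are equivalent to $\obs_{\loc}$.

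If $k=\infty$, write $BG$ as an increasing union of closed manifolds whose universal bundles have compatible connections. The same construction applies to the simplices of this union.

Finally, let $G=\Spin(n)$ and let $Z\cong\ZZ/2$ be the kernel of $G\to\SO(n)$. The invariants $\obs^Z$ form a prefactorization algebra with an $\SO(n)$-structure, to which $\eta$ and $\theta$ restrict. By the first claim, $\obs^Z(B_r)\to\obs(B_r)$ is a quasi-isomorphism. We may therefore apply the construction to $\obs^Z$.
\end{proof}

\section{Supersymmetry and the Stress Tensor} \label{susy_section}

\subsection{Abelian Sections}

We first show that every topological twist fits into the setting of Section \ref{operad_section}. The section is obtained by Clifford multiplication from the complex conjugate of $Q$.

\begin{theorem}\label{abelian_thm}
Let $Q\in\Sigma$ be a square-zero supercharge, and let $K\subset\Spin(n)\times G_R$ be a compact subgroup preserving the line $\CC Q$. Then $Q$ has a $K$-invariant abelian section.
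\end{theorem}

\begin{proof}
For $v\in V$, let $\gamma(v)\colon\Sigma\to\Sigma^*$ be the map given by the symmetric form $(v,[-,-])$. We first choose a $K$-invariant Hermitian form on $\Sigma$ for which $\gamma(v)$ is unitary whenever $v$ is a real unit vector.

By \cite[Proposition 3.2, Section 3.4]{ES}, $\Sigma$ is a sum of one or two tensor products of a spin or semi-spin representation with an auxiliary space. On each summand, $\gamma(v)$ is a tensor product of two maps. The first is Clifford multiplication by $v$ followed by an invariant pairing of spinors, and the second is the pairing of the auxiliary spaces. Give the spinors a Hermitian form for which Clifford multiplication by real unit vectors is unitary. By Schur's lemma the spinor pairings are unitary up to scalars, which we absorb into the auxiliary pairings. Give the auxiliary spaces Hermitian forms for which their pairings are unitary. The automorphisms of the auxiliary data form a product of complex classical groups, and the Hermitian forms are preserved by a maximal compact subgroup. Maximal compact subgroups are conjugate, so we may take the forms to be $K$-invariant.

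In an orthonormal basis, the $\gamma(v)$ are symmetric matrices. Put $\bar\gamma(v)=\overline{\gamma(\bar v)}$, which is complex linear in $v$. Unitarity gives $\bar\gamma(v)\gamma(v)=\gamma(v)\bar\gamma(v)=(v,v)$ for real $v$, hence for all $v$. Polarizing, we find
\[\bar\gamma(v)\gamma(w)\bar\gamma(v)=\bar\gamma(u),\qquad u=2(v,w)v-(v,v)w.\]
Let $\mathfrak a$ be the Hermitian orthogonal complement of $\ker[Q,-]$. It is $K$-invariant and maps isomorphically onto $[Q,\Sigma]$. The kernel is cut out by the linear forms $(\gamma(v)Q)^T$, so $\mathfrak a=\{\bar\gamma(v)\overline Q:v\in V\}$. For $s=\bar\gamma(v)\overline Q$ and any $w\in V$,
\[(w,[s,s])=\overline Q^{\,T}\bar\gamma(v)\gamma(w)\bar\gamma(v)\overline Q=\overline Q^{\,T}\bar\gamma(u)\overline Q=\overline{(\bar u,[Q,Q])}=0.\]
The bracket is symmetric, so $\mathfrak a$ is abelian.
\end{proof}

\begin{corollary}\label{En_cor}
Let $\obs$ be an $\mathfrak A$-supersymmetric prefactorization algebra and $Q$ a topological supercharge. Then $\obs^Q$ is de Rham translation-invariant, and $\obs^Q_{\loc}$ is an $\EE_n$-algebra. If $Q$ is compatible with a twisting homomorphism from a compact connected group $G$, then $\obs^Q$ is de Rham translation-invariant with a $G$-structure.
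\end{corollary}

Here $\obs^Q$ is $\ZZ$-graded if we are given a twisting datum commuting with $G$, and is $\ZZ/2$-graded otherwise.

\begin{proof}
Apply Theorem \ref{abelian_thm} to the group generated by the twisted action of $G$ and the circle of the twisting datum, omitting either if it is absent. Let $\eta$ be the inverse of $[Q,-]\colon\mathfrak a\to V$ followed by the action of $\mathfrak a$, as in \cite[Proposition 3.12]{ES}. It is equivariant since $\mathfrak a$ is invariant. Now use Proposition \ref{local_prop}.
\end{proof}

\subsection{Stress Tensors}

For the rest of this section $n\ge2$, and $G$, $D$, $\mu$, $\eta$ are as in Section \ref{operad_section}.

\begin{definition}
A \emph{background algebra} is a dg Lie algebra $L=L^0\oplus L^1$, containing $\tg$ as a subalgebra of closed elements of $L^0$, with the following properties.
\begin{itemize}
\item The adjoint action of $\g$ integrates to a locally finite action of $G$.
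\item As a $V$-module, each $L^i$ is a finite sum of copies of the polynomial ring $\CC[V]$, on which $V$ acts by differentiation.
\end{itemize}
\end{definition}

\begin{example}
For $G=\Spin(n)$, let $\Kill$ be the polynomial part of the Killing complex of \cite[Definition 3.29]{ES}. It has polynomial vector fields in degree $0$ and polynomial variations of the flat metric in degree $1$. Its differential and bracket are given by Lie derivatives, with the sign chosen so that $(X,v)\mapsto Xx+v$ embeds $\tg$ as a subalgebra.

For general $G$, one can take $L^0$ to consist of polynomial vector fields and polynomial $\g$-valued functions, and $L^1$ of polynomial variations of the standard coframe.
\end{example}

Let $C=\Sym(L[1])$ be the coalgebra of Chevalley--Eilenberg chains. The \emph{weight} of a monomial is its number of factors. Its \emph{degree} is its number of factors from $L^0$, and $C_i$ denotes the part of degree $i$. The differential lowers degree by one. It is the sum of a weight-preserving part, from the differential of $L$, and a part which lowers weight by one, from the bracket. Let $\Cbar\subset C$ be the summand of positive weight.

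The complex $\Hom(C,D)$ is a dg Lie algebra under convolution, and we write $\delta$ for its total differential. An $L_\infty$-morphism $L\to D$ is a Maurer--Cartan element of $\Hom(\Cbar,D)$. For $X\in L^0$, let $\iota_X$ denote contraction of cochains with $X$.

\begin{definition}\label{stress_def}
A \emph{stress tensor} with background $L$ is an $L_\infty$-morphism $\nu\colon L\to D$ which restricts to $\mu$ on $\tg$ and satisfies $\iota_X\nu=\mu(X)$ for $X\in\g$. If no background is named, we mean $G=\Spin(n)$ and $L=\Kill$.
\end{definition}

The last equation says that the higher components of $\nu$ vanish when one argument is a rotation. Contracting the Maurer--Cartan equation with $X$ gives $[\delta,\iota_X]\nu+[\mu(X),\nu]=0$, so $\nu$ is $G$-invariant.

\begin{remark}
Suppose the smooth Killing complex acts on $\obs^Q$ by derivations, equivariantly for $\tG$ and extending $\mu$. Polynomial sections lie in finite-dimensional representations of $\tG$, so restricting to them gives a stress tensor in our sense. The way such actions arise from Lagrangians whose twisted fields are tensors is discussed in \cite[Remark 3.32]{ES}. We do not construct them here for particular quantum gauge theories.
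\end{remark}

\begin{theorem}\label{stress_thm}
A stress tensor with any background gives a potential of order $\lfloor n/2\rfloor$. Conversely, for $G=\Spin(n)$, a potential of order $\lfloor n/2\rfloor$ gives a stress tensor with background $\Kill$.
\end{theorem}

We prove the two directions in the next two subsections. Together with Corollary \ref{En_cor} and Theorem \ref{extension_thm}, applied to the frame bundle, the theorem has the following consequence, since $n\le2\lfloor n/2\rfloor+1$.

\begin{corollary}\label{oriented_cor}
Let $Q$ be a topological supercharge compatible with a twisting homomorphism from $G$, and suppose $\obs^Q$ has a stress tensor with some background. Then $\obs^Q_{\loc}$ extends to every $n$-manifold with a $G$-structure. If $G=\Spin(n)$, it extends to every oriented $n$-manifold.
\end{corollary}

\subsection{From Stress Tensors to Potentials}\label{forward_section}

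We begin with two lemmas. The chains of the semidirect product $V\ltimes L$ are $\wedge^\bullet V\otimes C$. On this complex, factors from $\wedge^\bullet V$ count towards the degree but not the weight. The weight-preserving part $\partial_0$ of the differential is the sum of the Koszul differential and the differential of $L$.

\begin{lemma}\label{acyclic_lemma}
The following complexes have no homology in degrees less than $n$:
\begin{enumerate}
\item $(\wedge^\bullet V\otimes\Sym^w(L[1]),\partial_0)$, for each $w\ge1$;
\item $\Cbar$, with its full differential.
\end{enumerate}
\end{lemma}

\begin{proof}
As a $V$-module, each graded piece of $\Sym^w(L[1])$ is a summand of a finite sum of copies of $\CC[V^w]$, with $V$ acting diagonally. In the coordinates $x_1,x_2-x_1,\dots,x_w-x_1$, only $x_1$ is translated. The Koszul complex $\wedge^iV\otimes\CC[V]$ is the polynomial de Rham complex $\Omega^{n-i}$. So each graded piece has $V$-homology only in degree $n$. Since $\Sym^w(L[1])$ lies in degrees $0,\dots,w$, we get (1).

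Filtering by weight, we deduce that $H_i(V,\Cbar)=0$ for $i<n$. Since $V$ consists of closed elements of $L^0$, it acts trivially on $H_\bullet(C)$ by Cartan's formula, and hence on the summand $H_\bullet(\Cbar)$. If $i$ is the least degree with $H_i(\Cbar)\ne0$, then $H_i(V,\Cbar)=H_0(V,H_i(\Cbar))=H_i(\Cbar)\ne0$. Therefore $i\ge n$.
\end{proof}

\begin{lemma}\label{primitive_lemma}
Let $K$ be a chain complex of locally finite $G$-modules with no homology in degrees less than $m$. Let $f\in\Hom(K,D)^G$ be homogeneous, with $\delta f=0$ on $K_{\le m}$. Then there is $\epsilon\in\Hom(K,D)^G$ with $\delta\epsilon=f$ on $K_{<m}$.
\end{lemma}

\begin{proof}
By complete reducibility there are equivariant maps $s\colon K_i\to K_{i+1}$, for $i<m$, with $\partial s+s\partial=1$ on $K_{<m}$. Take $\epsilon=(-1)^{|f|}f\circ s$ on $K_{<m}$ and zero elsewhere.
\end{proof}

A degree $0$ element $\epsilon$ acts on solutions of a Maurer--Cartan equation by the gauge transformation
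\[e^\epsilon\cdot\beta=e^{\ad\epsilon}\beta-\frac{e^{\ad\epsilon}-1}{\ad\epsilon}\,\delta\epsilon=\beta-\delta\epsilon+[\epsilon,\beta]+\cdots.\]

\begin{proof}[Proof of the first part of Theorem \ref{stress_thm}]
\emph{Step 1: $\nu$ is gauge equivalent, in $\Hom(\Cbar,D)^G$, to an element vanishing on $\Cbar_{<n}$.}

Pull $\nu$ back along the morphism $V\ltimes L\to L$, $(v,Y)\mapsto v+Y$. The weight $0$ part of the pullback is $\mu(\xi)$, where $\xi$ is the tautological $V$-valued cochain on $V$. We have $\delta\eta(\xi)=-\mu(\xi)$ and $[\eta(\xi),\mu(\xi)]=0$, so the gauge transformation $e^{-\eta(\xi)}$ removes this part. We obtain a Maurer--Cartan element
\[\hat\nu\in\Hom(\wedge^\bullet V\otimes\Cbar,D)^G\]
whose restriction to $\wedge^0V\otimes\Cbar$ is $\nu$. This is the only place where the proof uses that translations are exact.

Suppose inductively that $\hat\nu$ vanishes on chains of weight less than $w$ and degree less than $n$. Evaluate the Maurer--Cartan equation on a chain of weight $w$ and degree at most $n$. The weight-lowering part of the differential contributes zero, by the inductive hypothesis. A nonzero term of the bracket would split the chain into two pieces of positive weight, each of degree at least $n$, which is impossible. So the weight $w$ part of $\hat\nu$ is closed in degrees at most $n$, for the differential built from $\partial_0$ and $\dd_Q$.

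By Lemmas \ref{acyclic_lemma}(1) and \ref{primitive_lemma}, an invariant gauge transformation of weight $w$ removes this part in degrees less than $n$. It does not change lower weights. The infinite composite of these transformations converges in the weight filtration. Restricting it to $\wedge^0V\otimes\Cbar$ completes Step 1.

\emph{Step 2: passage to the Cartan model.} Consider the graded Lie algebra
\[\prod_{j\ge0}\big(\Sym^j(\g^*[-2])\otimes\Hom(C,D)\big)^G\]
of equivariant power series in $X\in\g$, with the derivation $\delta_G=\delta-\iota_X$. Invariance gives $\delta_G^2=-[\delta,\iota_X]=[\mu(X),-]$, and $\delta_G\mu(X)=0$. So this is a curved dg Lie algebra with curvature $\mu(X)$. Since $\iota_X\nu=\mu(X)$, the element $\beta=\nu$ solves
\begin{equation}\label{cartan_eq}
\mu(X)+\delta\beta-\iota_X\beta+\tfrac12[\beta,\beta]=0.
\end{equation}
Gauge transformations of positive weight, formed with $\delta_G$, converge and preserve this equation.

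Write $\beta^{(j)}$ for the part of $\beta$ of degree $j$ in $X$. The part $\beta^{(0)}$ always vanishes in weight $0$. We claim that after gauge transformations
\begin{equation}\label{claim_eq}
\beta^{(j)}=0\quad\text{on }\Cbar_i\quad\text{for all }i<n-2j.
\end{equation}
Step 1 arranges this for $j=0$. Let $j\ge1$ and assume it for all smaller $j$. Evaluate the part of \eqref{cartan_eq} of degree $j$ in $X$ on a chain $y\in\Cbar_i$ with $i\le n-2j$.
\begin{itemize}
\item The term $\mu(X)$ has weight $0$, so it does not contribute.
\item The term $\iota_X\beta^{(j-1)}$ vanishes on $y$, because $i+1<n-2(j-1)$.
\item Brackets involving $\beta^{(0)}$ vanish on $y$, because $i<n$.
\item In $[\beta^{(a)},\beta^{(b)}](y)$ with $1\le a,b<j$, one of the two factors is evaluated on a chain of positive weight and degree at most $i$. That factor vanishes by induction.
\end{itemize}
Hence $\delta\beta^{(j)}=0$ on $\Cbar_{\le n-2j}$. Apply Lemmas \ref{acyclic_lemma}(2) and \ref{primitive_lemma} to $K=\Sym^j\g\otimes\Cbar$. We get $\epsilon$, of degree $j$ in $X$, with $\delta\epsilon=\beta^{(j)}$ on $\Cbar_{<n-2j}$. The transformation $e^\epsilon$ fixes $\beta^{(a)}$ for $a<j$ and replaces $\beta^{(j)}$ by $\beta^{(j)}-\delta\epsilon+[\epsilon,\beta^{(0)}]$. The last term vanishes in degrees less than $n$. This proves \eqref{claim_eq}.

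\emph{Step 3: the potential.} Let $\theta(X)\in D$ be the value of $\beta$ on $1\in C$. It has no constant term. Evaluating \eqref{cartan_eq} on $1$ gives
\[\mu(X)+\dd_Q\theta(X)+\tfrac12[\theta(X),\theta(X)]=(\iota_X\beta)(1).\]
Up to sign, the part of the right side of degree $j$ in $X$ is the value of $\beta^{(j-1)}$ on $X\in\Cbar_1$. By \eqref{claim_eq} it vanishes if $1<n-2(j-1)$, that is, if $2j\le n$. So $\theta$ gives a potential of order $\lfloor n/2\rfloor$.
\end{proof}

The same proof shows where the remaining obstructions to a framed structure lie.

\begin{corollary}
Let $G=\Spin(n)$, let $\nu$ be a stress tensor, and let $D'\subset D$ be a dg Lie subalgebra containing the images of $\eta$ and $\nu$. If $H^{2-2j}(D')=0$ for all $j>n/2$, then $\obs_{\loc}$ underlies a framed $\EE_n$-algebra.
\end{corollary}

\begin{proof}
The subalgebra $D'$ contains $\mu(\g)$, so it is $G$-stable, and the proof above gives a potential of order $\lfloor n/2\rfloor$ in $D'$. Suppose $\theta$ has order $j-1$, and let $E$ be the left side of \eqref{potential_eq}. Equivariance gives $[\mu(X),\theta(X)]=0$, so $\dd_QE+[\theta,E]=0$. The part of $E$ of degree $j$ is therefore an equivariant map from $\Sym^j\g$ to the cocycles of degree $2-2j$. By hypothesis and complete reducibility it equals $-\dd_Q\theta_j$ for an equivariant $\theta_j$. By induction we obtain a potential of infinite order, and Theorem \ref{extension_thm} applies.
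\end{proof}

\subsection{From Potentials to Stress Tensors}

For the converse, we evaluate the potential on the curvature of the universal metric. We use the BRST form of Cartan's structure equations, which is standard (see e.g.\ \cite{BDK}).

\begin{proof}[Proof of the second part of Theorem \ref{stress_thm}]
The cochains of $\Kill$ contain the Taylor coefficients of a tautological odd vector field $c$ and of a tautological formal metric $g=1+h$. The differential is $\delta c^i=c^k\partial_kc^i$ and $\delta g=\Lie_cg$. Let $\Gamma$ be the Levi-Civita connection of $g$, let $R$ be its curvature, and put $N^i_j=\partial_jc^i+c^k\Gamma^i_{kj}$. Naturality gives $\delta\Gamma=\Lie_c\Gamma$. Substituting this into $\delta N$, we have
\[\delta c+Nc=0,\qquad\delta g=gN+N^Tg,\qquad\delta N+N^2=\tfrac12R(c,c).\]
From now on all these quantities are evaluated at the origin. Let $u=g^{-1/2}$, a power series in $h$, and set
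\[\omega=u^{-1}Nu+u^{-1}\delta u,\qquad F=\delta\omega+\omega^2=\tfrac12u^{-1}R(c,c)u.\]
Applying $\delta$ to $u^Tgu=1$ shows that $\omega$ takes values in $\g=\mathfrak{so}(n)$. For $X\in\g$ we have $\iota_Xc=0$, $\iota_XN=X$ and $\iota_X\delta u=[u,X]$. Hence $\iota_X\omega=X$ and $\iota_XF=0$.

The entries of $F$ are quadratic in the $n$ odd elements $c^1,\dots,c^n$. So polynomials in $F$ of degree greater than $\lfloor n/2\rfloor$ vanish. As in the proof of Theorem \ref{extension_thm}, it follows that $\nu_0=\mu(\omega)+\theta(F)$ is a Maurer--Cartan element, and $\iota_X\nu_0=\mu(X)$. Put
\[\nu=e^{\eta(c)}\cdot\nu_0.\]
Since $\eta(c)$ is $G$-invariant and killed by $\iota_X$, we still have $\iota_X\nu=\mu(X)$.

On the subalgebra $\tg$ we have $h=0$ and $F=0$, while $\omega$ and $c$ become the projections to $\g$ and $V$. Since $\eta(V)$ commutes with $\eta(V)$ and $\mu(V)$, the restriction of $\nu$ to $\tg$ is
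\[\mu(\omega)+\mu(c)-\eta(\delta c+\omega c)=\mu(\omega)+\mu(c),\]
which is the morphism $\mu$. So $\nu$ is a stress tensor.
\end{proof}

By Example \ref{dR_example}, every theory with a $\Spin(n)_{\mathrm{dR}}$-structure therefore has a stress tensor.

\section{Counterexamples in Dimensions 2 and 4} \label{example_section}

\subsection{A Family of Supersymmetric Factorization Algebras}

We use two twists from \cite[Sections 4.2 and 4.4]{ES}, each with its compatible twisting homomorphism.
\begin{itemize}
\item Dimension $2$, with $\mathcal N=(2,2)$, $G_R=\SO(2;\CC)\times\SO(2;\CC)$ and $Q$ of rank $(1,1)$.
\item Dimension $4$, with $\mathcal N=2$, $G_R=\mathrm{GL}(2;\CC)$ and $Q$ of rank $(2,0)$.
\end{itemize}
In both cases there is a twisting datum, central in $G_R$, with weight decomposition $\Sigma=\Sigma_1\oplus\Sigma_{-1}$, and $[Q,-]\colon\Sigma_{-1}\to V$ is an isomorphism. We use it to identify $\Omega^\bullet(U)$ with $C^\infty(U)\otimes\wedge^\bullet\Sigma_{-1}^*$, which gives an action of $\Spin(n)\times G_R$ on forms.

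Let $s_i\in\Sigma_{-1}$ correspond to $\partial_i$. Let $s_i$ act on forms by $-\iota_{\partial_i}$, let $v\in V$ act by $-\Lie_v$, and let $Q'\in\Sigma_1$ act by $\sum_i\dd x^i\wedge\Lie_{[Q',s_i]}$. These operators satisfy the supersymmetry relations. The supercharge $Q$ acts as $\dd$, and twisted rotations act in the usual geometric way. In dimension $2$ the R-charges give the bidegree of a form. Put
\[\cF(U)=C^\infty_c(U)\otimes\wedge^\bullet\Sigma_{-1}^*\otimes\wedge^n\Sigma_{-1}\cong\Omega_c^\bullet(U)[n],\]
graded by the twisting datum. Integration $\cF(U)\to\CC$ is invariant under all the symmetries.

Now fix the following finite-dimensional data.
\begin{itemize}
\item A space $H$ of forms on $\Conf_2(\RR^n)$, pulled back from $\RR^n\setminus0$ along the difference map, and stable under $\Sigma$ and $\Spin(n)\times G_R$.
\item Representations $W$ and $W'$ of $\Spin(n)\times G_R$, on which $\Sigma$ acts by zero.
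\item A quotient $N$ of $H^*\otimes W\otimes W'$ by a subspace stable under these symmetries.
\end{itemize}
All of these are graded by the twisting datum. Define
\[\obs(U)=\CC\oplus\cF(U)\otimes(W\oplus W'\oplus N),\]
with zero differential, ghost number zero, and parity given by the grading.

For disjoint $U_1,U_2$, integration over the second point defines an equivariant map
\begin{equation}\label{kernel_eq}
H\otimes\cF(U_1)\otimes\cF(U_2)\to\cF(U_1),\qquad f\otimes\alpha\otimes\beta\mapsto\int_{U_2}f\wedge(\alpha\boxtimes\beta).
\end{equation}
Dualizing $H$ and projecting to $N$, we get a product of $\cF(U_1)\otimes W$ with $\cF(U_2)\otimes W'$, valued in $\cF(U_1)\otimes N$. Extend it by graded symmetry, let $1\in\CC$ be the unit, and set all other products to zero. Inclusions of open sets act by extension by zero.

Every product of three elements from the complement of $\CC$ vanishes, so associativity holds. The kernels $f$ are smooth on $U_1\times U_2$, so the group acts smoothly. Thus $\obs$ is a supersymmetric prefactorization algebra. Its underlying precosheaf is the sum of a constant one and the compactly supported sections of a vector bundle, so it satisfies Weiss descent. It is therefore a factorization algebra in the sense of \cite[Definition 2.2]{ES}, which does not require the product for a disjoint union to be an equivalence.

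\begin{lemma}\label{example_lemma}
The maps $\obs^Q(B_r)\to\obs^Q(B_R)$ are quasi-isomorphisms, and
\[H^\bullet(\obs^Q_{\loc})=\CC\oplus W\oplus W'\oplus H^\bullet(N,Q).\]
Up to Koszul signs, the operation $H_\bullet(\EE_n(2))\otimes W\otimes W'\to H^\bullet(N,Q)$ is given by integrating the forms in $H$ over cycles in $\Conf_2(\RR^n)$. All other binary operations on $W\oplus W'\oplus H^\bullet(N,Q)$ vanish, apart from the transpose of this one.
\end{lemma}

\begin{proof}
After twisting, $\cF(B_r)$ is the shifted compactly supported de Rham complex. Integration is thus a quasi-isomorphism $\obs^Q(B_r)\to\CC\oplus W\oplus W'\oplus N$, which gives the first statement.

Represent classes in $W$ and $W'$ using a top form $\alpha\in\cF(B_r)$ of integral $1$. The translate by $y$ of $e^{\eta(\dd y)}\alpha$ is the pullback of $\alpha$ along $(x,y)\mapsto x-y$. So the integral over $B_R$ of \eqref{descent_eq} is the image in $N$ of the tensor which sends $f\in H$ to the form
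\[\int_{(t_1,t_2)\in B_r\times B_r}f(y_1+t_1,y_2+t_2)\,\alpha(t_1)\alpha(t_2)\]
on $\disk(r,r|R)$. Shrinking $t_1$ and $t_2$ to zero gives a chain homotopy from this map to restriction of forms. For large $R$ the space $\disk(r,r|R)$ is equivalent to $\EE_n(2)$, which proves the second statement. The remaining operations vanish at the chain level.
\end{proof}

We write $ab$ and $\{a,b\}$ for the operations given by the point class and the fundamental class of $\EE_n(2)\simeq S^{n-1}$.

\subsection{Twists Which Are Not Oriented}

Let $\psi$ be the pullback of the volume form of $S^{n-1}$ along $(x_1,x_2)\mapsto(x_1-x_2)/|x_1-x_2|$. Let $H$ be the space generated by $\psi$ under the symmetries. It is finite-dimensional, since the coefficients of $\psi$ span a finite-dimensional representation and translations act by zero. It lies in degrees $n-1$ and $n$, since $\Sigma_{-1}$ acts by zero. Take $W=\CC a$ and $W'=\CC b$ to be trivial representations, and $N=H^*$.

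\begin{theorem}\label{sphere_thm}
For $n=2$ and $n=4$, the resulting $\EE_n$-algebra $A=\obs^Q_{\loc}$ does not extend to $S^n$. In particular, it does not underlie a framed $\EE_n$-algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{example_lemma}, we have $ab=0$, because $N$ vanishes in degree $0$. We also have $\{a,b\}\ne0$, because this class pairs nontrivially with the cocycle $\psi$.

Let $\tau\colon S^{n-1}\to\SO(n)$ be the based clutching map of $TS^n$. An extension to $S^n$ gives a family of equivalences $A\to\tau(s)^*A$, indexed by $s\in S^{n-1}$, which we may take to be the identity at the base point. Evaluating the underlying family of chain maps on the fundamental class gives an operator $\Delta$ of degree $1-n$ on $H^\bullet(A)$.

The orbit under $\tau$ of a point of $\EE_n(2)$ is a map $S^{n-1}\to S^{n-1}$ of degree $\pm\chi(S^n)=\pm2$. The fundamental class of $S^{n-1}$ is primitive, so compatibility of the family with the product gives
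\[\Delta(ab)-\Delta(a)b-a\Delta(b)=\pm2\{a,b\}.\]
For degree reasons $\Delta(a)$ and $\Delta(b)$ lie in $H^\bullet(N,Q)$. So the left side is zero, a contradiction.
\end{proof}

\subsection{An Oriented Twist Which Is Not a Framed $\EE_2$-Algebra}

Let $n=2$, and let $H$ be spanned by $1$ and $\psi=\dd\log(z_1-z_2)$, with dual basis $e_0,e_1$. All supercharges act by zero on $H$, and twisted rotations act trivially. Let $X$ be the rotation vector field. Its diagonal contraction with $\psi$ is the constant $i$. So $\iota_X$ preserves $H$, and the dual operator sends $e_0$ to $\kappa e_1$ for some $\kappa\ne0$.

Let $W$ have a basis $a_0,a_1,a_2$ in degrees $4,3,2$, and let $W'$ have a basis $b_0,b_1$ in degrees $10,20$. Give a basis vector of degree $d$ the R-charge $(d,0)$, and choose its spin so that twisted rotations fix it. Define an operator $\Delta$ of degree $-1$ by
\[\Delta e_0=\kappa e_1,\qquad\Delta a_0=a_1,\qquad\Delta a_1=a_2,\]
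and zero on the other basis vectors. Extend it to $H^*\otimes W\otimes W'$ by the Leibniz rule. Let $N$ be the quotient by the span of the elements
\[\Delta^m(e_0\otimes a_j\otimes b_j),\qquad m\ge0,\quad j=0,1.\]
These are eigenvectors for $\Spin(2)\times G_R$, so the construction above applies, and $\Delta$ descends to $N$.

\begin{theorem}\label{notframed_thm}
The resulting twisted theory has a stress tensor, so $A=\obs^Q_{\loc}$ extends to every oriented surface. However, $A$ does not underlie any framed $\EE_2$-algebra.
\end{theorem}

\begin{proof}
Let $\theta_1(X)$ act by zero on the unit and by $\iota_X\otimes1+1\otimes\Delta$ on $\cF(U)\otimes(W\oplus W'\oplus N)$. The map \eqref{kernel_eq} commutes with contraction by $X$, so $\theta_1(X)$ is a derivation. It is rotation-invariant. It is polynomial, since translation changes it by an element of $\eta(V)$. Cartan's formula gives $\dd_Q\theta_1(X)=\Lie_X=-\mu(X)$. So $\theta_1$ is a potential of order $1$, and Theorem \ref{stress_thm} and Corollary \ref{oriented_cor} give the first claim.

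Suppose that $A$ underlies a framed $\EE_2$-algebra. By Getzler's theorem \cite{Getzler}, its cohomology is a Batalin--Vilkovisky algebra. That is, it has an operator $\Delta'$ of degree $-1$ with $(\Delta')^2=0$ whose failure to be a derivation of the product is, up to sign, the bracket.

For $j=0,1$, Lemma \ref{example_lemma} gives $a_jb_j=0$. It also gives $\{a_j,b_j\}\ne0$: the only relation in the degree of $e_1\otimes a_j\otimes b_j$ is
\[\kappa\,e_1\otimes a_j\otimes b_j+e_0\otimes a_{j+1}\otimes b_j,\]
which does not kill this element. The space $N$ lies in degrees $11,\dots,14$ and $21,\dots,24$. So for degree reasons $\Delta'b_j=0$ and $\Delta'a_j=t_ja_{j+1}$ for scalars $t_j$. Then
\[t_j\,a_{j+1}b_j=\pm\{a_j,b_j\}\ne0,\]
so $t_0$ and $t_1$ are nonzero. Hence $(\Delta')^2a_0=t_0t_1a_2\ne0$, a contradiction.
\end{proof}

\end{document}
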